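\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\term}{\mathrm{term}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ttt}[1]{\mathtt{#1}}
\newcommand{\sqr}{\sqsubseteq_{\mathrm{rely}}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{A Fully Abstract Simulation for\\ Probabilistic Rely-guarantee Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic rely-guarantee calculus of McIver, Rabehaja and Struth rests on a simulation that is sufficient for the refinement of terminating programs over a finite state space. We give a simulation that is necessary and sufficient for refinement in every shared variable context. For partial correctness, the characterisation holds for all programs over a countable state space. For total correctness, it holds for all non-blocking programs, provided the specification has bounded nondeterminism. In both cases it also determines the best multiplicative bound that survives in every parallel context. As an application, we show that contextual refinement of regular probabilistic programs is undecidable and has no complete effective axiomatisation.
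\end{abstract}

\section{Introduction}

To verify a concurrent program one thread at a time, one must know when a thread may be replaced by a specification. In Jones' rely-guarantee method~\cite{Jon81}, guarantee conditions serve this purpose. McIver, Rabehaja and Struth~\cite{MRS16} extended the method to probabilistic programs by means of two orders. Sequential refinement compares distributions of final states, but is not preserved by parallel composition. The second order, t-simulation, is preserved. Their main theorem states that t-simulation implies sequential refinement for feasible, terminating programs over a finite state space.

That theorem gives only a sufficient condition. A t-simulation answers each atomic action by at most one action, chosen without randomisation and without looking at the state, so it rejects many replacements that no context can detect. Its authors also name termination and finiteness as the two limitations of their framework. We ask which replacements are valid in all contexts, with both limitations removed.

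Without probability, Brookes~\cite{Bro96} answered this question by transition traces closed under stuttering and mumbling. With probability, traces do not suffice~\cite{GHW11}, and complete answers are known for processes that synchronise on actions. Segala's simulations from states to distributions~\cite{Seg95} characterise the precongruence induced by exact inclusion of trace distributions~\cite{LSV07}. Simulations also characterise probabilistic testing~\cite{JY02,DGHM08}; see~\cite{MRS13} for may testing of countable automata. The closest result to ours is that of Deng, van Glabbeek, Hennessy and Morgan~\cite{DGHM09}, which covers may and must testing of finite-state, finitely branching processes with divergence. We take from this line of work the shape of our simulation, weak moves that lose mass by divergence, and the idea of obtaining tests by convex separation. For concurrent objects, forward simulations similarly characterise the preservation of hyperproperties~\cite{AE19,DSW22}.

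Shared variables give a context less control than synchronisation does. It cannot see a step that leaves the state unchanged, tell one step from several, or stop a component from running. For this setting there are compositional denotational models~\cite{ZGS25,Nev25} and sound program logics~\cite{TH19,ZST}. The full abstraction result in~\cite{Nev25} concerns programs run in isolation. The logic Foxtrot~\cite{LATB26} is sound for contextual refinement under may-termination in a richer, higher-order language, and leaves must-termination to future work. We know of no earlier complete characterisation for probabilistic shared variable contexts.

Our main contribution is such a characterisation, Theorem~\ref{thm:main}. It identifies a simulation order with refinement under all rely conditions and with refinement in all contexts, where contexts may use private variables. It covers partial and total correctness and infinite state spaces. For partial correctness, the simulation is required on finite fragments and up to an arbitrarily small excess of mass. Examples show that this approximation, the private variables, and the branching hypothesis for total correctness cannot be dropped.

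Sections~\ref{sec:seq} and~\ref{sec:rely} set up programs and rely conditions. Section~\ref{sec:sim} proves the theorem. Section~\ref{sec:rg} recovers the theorem of~\cite{MRS16} and derives a concurrency rule with a weakest possible premise. Section~\ref{sec:app} proves undecidability.

\section{Sequential probabilistic programs}\label{sec:seq}

The state space $\Omega$ is countable and non-empty. A \emph{measure} $\Theta$ on a countable set is a non-negative function of finite total mass $|\Theta|$. Measures are ordered pointwise. We write $\delta_a$ for a point distribution, $\otimes$ for the product of measures, and $\Theta\cdot Y=\sum_a\Theta(a)Y(a)$, with $0\cdot\infty=0$.

\begin{definition}
A \emph{program} $P$ over $\Omega$ has a countable set $Q$ of \emph{controls}, a set $\Fin\subseteq Q$ of final controls, and an initial control $\iota\notin\Fin$. Each \emph{configuration} $c=(q,s)\in Q\times\Omega$ has a set $\Step(c)$ of distributions on $Q\times\Omega$, its \emph{moves}, which is empty if $q$ is final. The program is
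\begin{itemize}
\item \emph{feasible} if every non-final configuration has a move;
\item \emph{boundedly branching} if every $\conv\Step(c)$ is compact in $\ell^1$;
\item \emph{finite} if $Q$ and $\Omega$ are finite and every $\conv\Step(c)$ is a polytope.
\end{itemize}
\end{definition}

An \emph{atomic action} $r$ assigns to each state $s$ a set $r(s)$ of distributions on $\Omega$. As a program, it moves from $\iota$ to a single final control using one of them. It is \emph{total} if every $r(s)$ is non-empty, closed and convex. The \emph{test} $[b]$ has $r(s)=\{\delta_s\}$ where $b$ holds and no move elsewhere, and $\ttt{skip}=[\mathit{true}]$.

The sequential composition $P\cdot P'$ identifies the final controls of $P$ with the initial control of $P'$. The choice $P+P'$ has a fresh initial control offering the first moves of both operands. The iteration $P*P'$ is $P+P'$ with the final controls of $P$ identified with the fresh control. The parallel composition $P\|P'$ interleaves moves on pairs of controls, and a pair is final when both components are. We put $r^*=r*\ttt{skip}$ and $r^n=r\cdot\ldots\cdot r$.

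The event structures of~\cite{MRS16}, called ipBES, label each event $e$ with a test or total action $\lambda(e)$. A non-empty countable ipBES is a program. Its controls are its traces, the maximal traces are final, and $\Step(\alpha,s)$ consists of all $\delta_{\alpha e}\otimes\mu$ with $\mu\in\lambda(e)(s)$. It is boundedly branching if $\Omega$ is finite and each trace enables finitely many events. The trace tree of a regular expression is the unfolding of its control graph. Since schedulers will see the history, we may use either.

\subsection{Schedulers and weak moves}

The following notions apply to any countable set of configurations with moves. A \emph{scheduler} repeatedly either stops or executes a move. It may use the history and private discrete random choices. We write $\Delta\Rightarrow\nu$, a \emph{weak move}, if some scheduler started in the measure $\Delta$ stops at each $c$ with mass $\nu(c)$. The mass $|\Delta|-|\nu|$ runs forever.

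We treat two modes of correctness together:
\[
\begin{array}{l|ccc}
 & \opt & a\preccurlyeq b & \star\\\hline
\text{partial mode} & \sup & a\le b & 0\\
\text{total mode} & \inf & a\ge b & 1
\end{array}
\]
For a function $g$ from configurations to $[0,\infty]$, let $\OO[g](c)=\opt\{\nu\cdot g\mid\delta_c\Rightarrow\nu\}$. We use four standard facts, the first of which is immediate from the definition.
\begin{enumerate}
\item[(F1)] The relation $\Rightarrow$ is reflexive, transitive and closed under non-negative linear combinations. Also $\Delta\Rightarrow\nu$ iff $\nu=\sum_c\Delta(c)\nu_c$ with $\delta_c\Rightarrow\nu_c$.
\item[(F2)] Every weak move is realised by a scheduler whose stopping probability and mixture of moves depend only on the time and the current configuration. It is obtained by averaging over histories~\cite{DS66}.
\item[(F3)] $\OO[g]$ is the least non-negative solution of $Y(c)=\opt\bigl(\{g(c)\}\cup\{m\cdot Y\mid m\in\Step(c)\}\bigr)$. In partial mode it is the supremum of the iterates starting from $0$~\cite{Bla67,Str66}.
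\item[(F4)] In a finite program, each set $\{\nu\mid\delta_c\Rightarrow\nu\}$ is a polytope~\cite{DGHM09}.
\end{enumerate}
From (F1) we obtain
\begin{equation}\label{eq:exc}
\Delta\cdot\OO[g]=\opt\{\nu\cdot g\mid\Delta\Rightarrow\nu\},\qquad
\Delta\Rightarrow\nu\ \text{ implies }\ \nu\cdot\OO[g]\preccurlyeq\Delta\cdot\OO[g].
\end{equation}

\begin{lemma}\label{lem:closed}
In a boundedly branching program, if $\Delta\Rightarrow\nu^\xi$ for a net $\nu^\xi$ converging pointwise to $\nu$, then $\Delta\Rightarrow\nu'$ for some $\nu'\le\nu$.
\end{lemma}

\begin{proof}
By (F2), each $\nu^\xi$ comes from a point of the compact product of the spaces $[0,1]\times\conv\Step(c)$, taken over all times and all $c$ that have a move. The mass stopping at a given configuration is a sum, over finite paths, of non-negative continuous functions of that point. It is therefore lower semicontinuous, and the limit of a convergent subnet gives $\nu'$.
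\end{proof}

\subsection{Sequential refinement}

A \emph{payoff} is a function $\phi:\Omega\to[0,1]$. Its \emph{stopping payoff} $g$ is $\phi(s)$ at final configurations $(q,s)$ and $\star$ at all others. Put $\val_P(\phi)(s)=\OO[g](\iota,s)$. We say that $E$ \emph{sequentially refines} $F$, written $E\sqsubseteq F$, if $\val_E(\phi)\preccurlyeq\val_F(\phi)$ for all $\phi$.

In total mode, $\val_P$ is the weakest pre-expectation of~\cite{MM05}. In partial mode, $1-\val_P(1-\phi)$ is the weakest liberal pre-expectation. In total mode we also write $\term_P=\OO[1]$. For a feasible program this is the least probability of termination, and stopping at a non-final configuration never improves on continuing.

\section{Probabilistic rely conditions}\label{sec:rely}

A program over $\Omega$ is also a program over $Z=\Omega\times X$ that neither reads nor changes the \emph{private variable} $x\in X$. Here $X$ is any countable non-empty set. A \emph{context} is an expression with holes, built from programs over some such $Z$ by $\cdot$, $+$, $*$ and $\|$.

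A \emph{rely} $\rho$ assigns to each $z\in Z$ a possibly empty set of distributions on $Z$. The system \emph{$P$ under $\rho$} has configurations $Q\times Z$. Its moves are those of $P$ together with those of $\rho$, which leave the control unchanged and are also available at final controls. For a payoff $\phi$ on $Z$, let $V_P^{\rho,\phi}$ be $\OO[g]$ in this system, where $g$ is the stopping payoff of $\phi$. Put $P^\rho(\phi)=V_P^{\rho,\phi}(\iota,\cdot)$. We write $E\sqr F$ if $E^\rho(\phi)\preccurlyeq F^\rho(\phi)$ for all $X$, $\rho$ and $\phi$.

The next proposition is a quantitative form of two familiar ideas: relies distribute over sequential constructs~\cite{AGS14}, and a thread becomes a rely once its control is an auxiliary variable~\cite{OG76}.

\begin{proposition}\label{pro:cong}
Write $(\rho\psi)(z)=\opt(\{\star\}\cup\{\mu\cdot\psi\mid\mu\in\rho(z)\})$. Then
\begin{align}
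(P\cdot P')^\rho(\phi)&=P^\rho(P'^\rho(\phi)),\label{eq:seq}\\
(P+P')^\rho(\phi)&=\text{the least $\psi$ with }\psi=\opt(P^\rho(\phi),P'^\rho(\phi),\rho\psi),\\
(P*P')^\rho(\phi)&=\text{the least $\psi$ with }\psi=\opt(P^\rho(\psi),P'^\rho(\phi),\rho\psi),\label{eq:star}\\
(P\|P')^\rho(\phi)(z)&=P^{\rho'}(\phi')(z,\iota').\label{eq:par}
\end{align}
In~\eqref{eq:par}, the private variable is extended by the control $q'$ of $P'$, the rely $\rho'$ consists of the moves of $P'$ under $\rho$, and $\phi'(z,q')=V_{P'}^{\rho,\phi}(q',z)$. Consequently $E\sqr F$ implies $C[E]\sqr C[F]$ for every context $C$.
\end{proposition}

\begin{proof}
Insert a $\ttt{skip}$ move wherever the first three operations enter an operand or continue after one. This changes no value. A scheduler can take such a move just before the next move of the program, and conversely can omit it and remember it. No cycle consists of inserted moves only, since initial controls are not final. Equations~\eqref{eq:seq}--\eqref{eq:star} now follow from (F3) by Beki\'c's rule~\cite{Bek84}: solve for the controls of each operand with the remaining unknowns as parameters, and substitute.

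For~\eqref{eq:par}, the two systems have the same moves, and the same equations where the control of $P$ is not final. Where it is final, the value of $P\|P'$ is $\phi'$. The value of $P$ under $\rho'$ is there $\OO[\phi']$, computed in $P'$ under $\rho$, and this equals $\phi'$ by~\eqref{eq:exc}.

The right-hand sides are monotone in $P^\rho$ and $P'^\rho$, respectively in $P^{\rho'}$, and $\|$ is commutative. Adding a private variable preserves $\sqr$ by definition. The last claim follows by induction on $C$.
\end{proof}

\section{Simulation for probabilistic concurrent programs}\label{sec:sim}

In this section $u$ ranges over the controls of a program $E$, and $\Theta$ over measures on the controls of a program $F$. We list the outcomes of a move $m$ of $E$ as $(u_i,t_i)$, $i\in I$, with probabilities $m_i>0$. For $J\subseteq I$ we put $m(J)=\sum_{i\in J}m_i$.

\begin{definition}
A set $\RR$ of pairs $(u,\Theta)$ is a \emph{partial simulation} if the following hold for all $(u,\Theta)\in\RR$ and $s\in\Omega$.
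\begin{enumerate}
\item[(S1)] For every $m\in\Step_E(u,s)$ there are $(u_i,\Theta_i)\in\RR$, $i\in I$, and a weak move $\Theta\otimes\delta_s\Rightarrow\nu$ with $\nu\ge\sum_i m_i\,\Theta_i\otimes\delta_{t_i}$.
\item[(S2)] If $u$ is final, there is a weak move $\Theta\otimes\delta_s\Rightarrow\nu$ with $\nu(\Fin_F\times\{s\})\ge1$.
\end{enumerate}
It is a \emph{total simulation} if (S1) holds with $\le$ in place of $\ge$, the measure $\nu$ in (S2) is instead concentrated on $\Fin_F\times\{s\}$ with $|\nu|\le1$, and
\begin{enumerate}
\item[(S3)] $\Theta\cdot\term_F(\cdot,s)\le\term_E(u,s)$.
\end{enumerate}
A simulation has \emph{weight} $\kappa>0$ if it contains $(\iota_E,\kappa\delta_{\iota_F})$.
\end{definition}

The measures $\Theta$ need not have mass one. Answering with no move is stuttering, and answering with several is mumbling. In partial mode we need a finitary version of the definition.

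\begin{definition}
\emph{Fragments} are finite trees, defined inductively together with the measures that \emph{meet} them. A fragment $A$ at $u$ is a finite set of \emph{challenges}, and $\Theta$ meets $A$ if it meets each of them. Challenges are of two kinds.
\begin{itemize}
\item $(s,\checkmark)$, where $u$ is final. It is met if $\Theta\otimes\delta_s\Rightarrow\nu$ with $\nu(\Fin_F\times\{s\})\ge1$.
\item $(s,m,(A_i)_{i\in J})$, where $m\in\Step_E(u,s)$, $J\subseteq I$ is finite, and $A_i$ is a fragment at $u_i$. It is met if $\Theta\otimes\delta_s\Rightarrow\nu\ge\sum_{i\in J}m_i\,\Theta_i\otimes\delta_{t_i}$ for some $\Theta_i$ meeting $A_i$.
\end{itemize}
In partial mode, $E\lesssim_\kappa F$ means that $\kappa'\delta_{\iota_F}$ meets every fragment at $\iota_E$, for every $\kappa'>\kappa$. In total mode, it means that there is a total simulation of weight $\kappa$. We write $\lesssim$ for $\lesssim_1$.
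\end{definition}

If $(u,\Theta)$ lies in a partial simulation, then $\Theta$ meets every fragment at $u$, by induction on the fragment. So a partial simulation of weight $\kappa$ establishes $E\lesssim_\kappa F$.

\begin{example}\label{ex:first}
Let $F=(y{:=}0)\cdot(y{:=}1)+(y{:=}0)\cdot(y{:=}2)$, with intermediate controls $q_1,q_2$. Let $E_1$ be $y{:=}0$ followed by an atomic fair choice of $y$ in $\{1,2\}$. There is no t-simulation from $E_1$ to $F$, as no label of $F$ contains that choice. Relating the intermediate control of $E_1$ to $\frac12(\delta_{q_1}+\delta_{q_2})$ proves $E_1\lesssim F$ in both modes.

The program $E_2=(y{:=}0)\cdot((y{:=}1)+(y{:=}2))$ has the same transition traces as $F$. But from $y=1$ its first move must be answered by a measure on $\{q_1,q_2\}$, and in partial mode each of the two controls needs mass $1$. Thus $E_2\lesssim_\kappa F$ holds in that mode exactly when $\kappa\ge2$.
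\end{example}

\subsection{Soundness}

\begin{proposition}\label{pro:sound}
If $E\lesssim_\kappa F$, then $E^\rho(\phi)\preccurlyeq\kappa F^\rho(\phi)$ for all $X$, $\rho$ and $\phi$.
\end{proposition}

\begin{proof}
Write $V_E,V_F$ for $V_E^{\rho,\phi},V_F^{\rho,\phi}$, and $z=(s,x)$. For fixed $x$, a weak move of $F$ is a weak move of $F$ under $\rho$, so~\eqref{eq:exc} applies to $V_F$.

\emph{Partial mode.} Let $V^n$ be the iterates of (F3) for $V_E$. We show by induction on $n$ that for all $u,z$ and $\varepsilon>0$ there is a fragment $A$ at $u$ such that
\[
\Theta\cdot V_F(\cdot,z)\ge V^n(u,z)-\varepsilon\quad\text{whenever $\Theta$ meets $A$.}
\]
The empty fragment serves when $V^n(u,z)=0$. Otherwise $V^n(u,z)$ is within $\varepsilon/3$ of a term of one of three kinds.
\begin{itemize}
\item The term is $\phi(z)$ and $u$ is final. Take $A=\{(s,\checkmark)\}$.
\item The term is $m\cdot V^{n-1}$ for a move $m$ of $E$. Choose a finite $J$ with $m(I\setminus J)\le\varepsilon/3$, and fragments $A_i$ for $u_i$, $(t_i,x)$ and $\varepsilon/3$. Take $A=\{(s,m,(A_i)_{i\in J})\}$. By~\eqref{eq:exc},
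\[
\Theta\cdot V_F(\cdot,z)\ge\sum_{i\in J}m_i\,\Theta_i\cdot V_F(\cdot,t_i,x)\ge m\cdot V^{n-1}-2\varepsilon/3.
\]
\item The term is $\mu\cdot V^{n-1}(u,\cdot)$ with $\mu\in\rho(z)$. Choose finitely many $z'$ carrying all but $\varepsilon/3$ of $\mu$. Let $A$ be the union of the fragments for $u$, $z'$ and $\varepsilon/3$, and use $V_F(q,z)\ge\mu\cdot V_F(q,\cdot)$.
\end{itemize}
Now take $u=\iota_E$ and $\Theta=\kappa'\delta_{\iota_F}$, and let $\varepsilon\to0$, $n\to\infty$ and $\kappa'\to\kappa$.

\emph{Total mode.} Let $\RR$ be a total simulation of weight $\kappa$. For a $[0,1]$-valued function $Y$ on the configurations of either program under $\rho$, let $g_Y(q,z)$ be the infimum of the stopping payoff at $(q,z)$ and the numbers $\mu\cdot Y(q,\cdot)$, $\mu\in\rho(z)$. Put $\Psi(Y)=\OO_F[g_Y]$, computed in $F$ alone for each fixed $x$. By (F3), every fixed point of the monotone map $\Psi$ lies above $V_F$, and $\OO_E[g_{V_E}]\le V_E$.

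Call $Y$ \emph{good} if $\Theta\cdot Y(\cdot,z)\le V_E(u,z)$ for all $(u,\Theta)\in\RR$ and all $z$. The zero function is good, and so is the supremum of a chain of good functions. It suffices to show that $\Psi$ preserves goodness. Its least fixed point is then good by transfinite iteration, hence so is $V_F$, which is the claim.

Let $Y$ be good, fix $x$, and put $U(u,s)=\sup\{\Theta\cdot\Psi(Y)(\cdot,s,x)\mid(u,\Theta)\in\RR\}$, with $\sup\emptyset=0$. This function has three properties.
\begin{enumerate}
\item[(i)] $U\le\term_E$, by (S3) and $\Psi(Y)\le\term_F$.
\item[(ii)] $U(u,s)\le m\cdot U$ for all $m\in\Step_E(u,s)$, by (S1) and~\eqref{eq:exc}.
\item[(iii)] $U\le g_{V_E}$. For a rely move, use $\Psi(Y)\le g_Y$ and the goodness of $Y$. For the stopping payoff, use (S2) if $u$ is final and (i) otherwise.
\end{enumerate}
Consider any weak move $\delta_{(u,s)}\Rightarrow\nu$ of $E$, realised as in (F2). Let $\Delta_N$ be the measure reached after $N$ moves, and $\nu_N$ the part of $\nu$ that stops after at least $N$ moves. By (ii), $U(u,s)\le(\nu-\nu_N)\cdot U+\Delta_N\cdot U$. Since $\Delta_N\Rightarrow\nu_N$, property (i) gives $\Delta_N\cdot U\le|\nu_N|\to0$. By (iii), $U(u,s)\le\nu\cdot g_{V_E}$. Hence $U\le\OO_E[g_{V_E}]\le V_E$, so $\Psi(Y)$ is good.
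\end{proof}

\subsection{Probes}

From here until Theorem~\ref{thm:main}, programs are assumed feasible in total mode. A \emph{probe} $T$ is a finite tree. It consists of a bounded function $\phi_T:\Omega\to[0,\infty)$ and a finite list of \emph{options}
\[
(t;\ (s_1,T_1),\dots,(s_k,T_k)),\qquad k\ge1,
\]
where $t,s_j\in\Omega$ and the $T_j$ are probes. For a program $P$, define $w^P_T=\OO[g_T]$ recursively. Here $g_T(q,t)$ is the $\opt$ of the numbers $\sum_jw^P_{T_j}(q,s_j)$, one for each option with first component $t$, and of $\phi_T(t)$ if $q$ is final. We take $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

The function $w_T^P$ is bounded. In total mode, feasibility gives $w_T^P\le\sup\phi_T$. Multiplying all the functions $\phi$ in $T$ by $a\ge0$ gives a probe $aT$ with $w^P_{aT}=aw^P_T$.

An option poses several questions to the same control $q$. A context can do this by choosing one of the questions at random.

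\begin{lemma}\label{lem:probe}
For every probe $T$ there are a finite set $X$, an element $x_0\in X$, a total action $r$ and a payoff $\phi$ on $\Omega\times X$, and numbers $n\ge1$ and $K>0$, such that
\[
w_T^P(\iota,s)=K\,\val_{P\|r^n}(\phi)(s,x_0)\quad\text{for all $P$ and $s$.}
\]
In partial mode, $r^n$ may be replaced by $r^*$.
\end{lemma}

\begin{proof}
Let $X$ be the set of nodes of $T$ and $x_0$ its root. For each option $(t;(s_1,x_1),\dots,(s_k,x_k))$ at a node $x$, put the uniform distribution on the pairs $(s_j,x_j)$ into $\rho(t,x)$, and set $K_{x_j}=kK_x$, starting from $K_{x_0}=1$. Let $\phi(t,x)=K_x\phi_x(t)/K$, where $K$ is large enough that $\phi\le1$. Solving the equations (F3) from the leaves upwards gives
\[
V_P^{\rho,\phi}(q,t,x)=K_x\,w^P_x(q,t)/K.
\]

Let $r(z)=\conv(\rho(z)\cup\{\delta_z\})$, and let $n$ exceed the height of $T$. Every run makes fewer than $n$ moves of $\rho$. A scheduler of $P$ under $\rho$ gives one of $P\|r^n$ by appending idle moves $\delta_z$ before it stops. Conversely, a scheduler of $P\|r^n$ can resolve the convex combinations by private choices and omit the idle moves. So the two values agree. The same argument applies to $r^*$ in partial mode, where a run that idles forever pays $0$.
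\end{proof}

\subsection{Completeness}

The next two propositions start from the hypothesis
\begin{equation}\label{eq:hyp}
w_T^E(\iota_E,s)\preccurlyeq\kappa\,w_T^F(\iota_F,s)\quad\text{for all probes $T$ and all $s$.}
\end{equation}

\begin{proposition}\label{pro:pcomp}
In partial mode, \eqref{eq:hyp} implies $E\lesssim_\kappa F$.
\end{proposition}

\begin{proof}
Fix a fragment at $\iota_E$, and let $L$ be the finite set of occurrences of challenges $(s,\checkmark)$ in it. For $y\in[0,\infty)^L$, define when $\Theta$ \emph{delivers} $y$ on a subfragment by making two changes to the definition of meeting. At $\ell\in L$, require $\nu(\Fin_F\times\{s\})\ge y_\ell$. At the other challenges, omit the factors $m_i$.

Let $p_\ell$ be the product of the $m_i$ on the path to $\ell$. By rescaling the $\Theta_i$, a measure meets the fragment iff it delivers $p$. By (F1), the set $D$ of vectors delivered by $\kappa\delta_{\iota_F}$ is convex. It contains $0$ and is downward closed in $[0,\infty)^L$. We show that $p$ lies in its closure.

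Fix $a\in[0,\infty)^L$. To each challenge $\gamma$, with first component $s_\gamma$, assign a probe $T_\gamma$.
\begin{itemize}
\item If $\gamma=\ell\in L$, the probe has no options, and its function is $a_\ell$ at $s_\gamma$ and $0$ elsewhere.
\item If $\gamma=(s,m,(A_i)_{i\in J})$, its function is $0$, and it has the option $(t_i;(s_{\gamma'},T_{\gamma'})_{\gamma'\in A_i})$ for each non-empty $A_i$.
\end{itemize}
For a subfragment $A$ at $u$, put $v^P_A(q)=\sum_{\gamma\in A}w^P_{T_\gamma}(q,s_\gamma)$. Let $p^A_\ell$ be the product of the $m_i$ from $A$ to $\ell$. With sums over the elements of $L$ below $A$, we claim
\begin{equation}\label{eq:two}
v_A^E(u)\ge\sum_\ell a_\ell p^A_\ell,\qquad
\sup\Bigl\{\sum_\ell a_\ell y_\ell\Bigm|\Theta\text{ delivers $y$ on }A\Bigr\}\ge\Theta\cdot v^F_A .
\end{equation}
Distinct challenges are answered independently and involve disjoint parts of $L$, so we can treat one challenge at a time, by induction. For $\gamma\in L$, both claims follow from the definitions and~\eqref{eq:exc}.

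Let $\gamma=(s,m,(A_i)_{i\in J})$. Executing $m$ gives $w^E_{T_\gamma}(u,s)\ge\sum_{i\in J}m_iv^E_{A_i}(u_i)$, and the first claim follows. For the second, $\Theta\cdot w^F_{T_\gamma}(\cdot,s)$ is the supremum of $\nu\cdot g_{T_\gamma}$ over weak moves $\Theta\otimes\delta_s\Rightarrow\nu$. Assign the mass of $\nu$ at each configuration to a maximising option, if there is one. This gives measures $\Theta_i$ with
\[
\nu\ge\sum_{i\in J}\Theta_i\otimes\delta_{t_i},\qquad\nu\cdot g_{T_\gamma}=\sum_{i\in J}\Theta_i\cdot v^F_{A_i}.
\]
Applying the induction hypothesis to each $\Theta_i$ proves~\eqref{eq:two}.

At the root, \eqref{eq:hyp} and~\eqref{eq:two} give $\sup_{y\in D}a\cdot y\ge a\cdot p$ for every $a\ge0$. If $p$ were outside the closure of $D$, some vector would strictly separate it from $D$. Since $D$ is downward closed, the positive part of that vector would do so too, a contradiction. Hence, for every $\kappa'>\kappa$, some $y\in D$ satisfies $y\ge(\kappa/\kappa')p$. Therefore $\kappa'\delta_{\iota_F}$ delivers $p$.
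\end{proof}

\begin{proposition}\label{pro:tcomp}
In total mode, if $F$ is boundedly branching, then \eqref{eq:hyp} implies $E\lesssim_\kappa F$.
\end{proposition}

\begin{proof}
Let $\RR$ consist of all $(u,\Theta)$ such that $\Theta\cdot w^F_T(\cdot,s)\le w^E_T(u,s)$ for all $T$ and $s$. It contains $(\iota_E,\kappa\delta_{\iota_F})$. Fix $(u,\Theta)\in\RR$ and $s$. The probe $T^1$ with no options and constant function $1$ has $w_{T^1}=\term$, which gives (S3).

For (S2), let $u$ be final, and use the probe with no options whose function is $1$ at $s$ and $n$ elsewhere. It yields a weak move from $\Theta\otimes\delta_s$ with mass at most $1+1/n$ on $\Fin_F\times\{s\}$ and at most $2/n$ elsewhere. Take a pointwise convergent subsequence, and apply Fatou's lemma and Lemma~\ref{lem:closed}.

For (S1), fix $m\in\Step_E(u,s)$. We first satisfy finitely many constraints approximately. A \emph{request} $\xi$ consists of a finite $J\subseteq I$, a number $\varepsilon>0$, and for each $i\in J$ a finite set of pairs $(s_{ij},T_{ij})$ that contains $(t_i,T^1)$. A \emph{reply} is a weak move together with a decomposition
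\[
\Theta\otimes\delta_s\Rightarrow\nu=\sum_{i\in J}\nu_i\otimes\delta_{t_i}+\theta,
\]
where $\theta$ is a measure on final configurations. Its \emph{errors} are
\[
e_{ij}=\nu_i\cdot w^F_{T_{ij}}(\cdot,s_{ij})-m_iw^E_{T_{ij}}(u_i,s_{ij}),\qquad e_0=|\theta|-m(I\setminus J).
\]
By feasibility and (F1), the error vectors form a non-empty convex set. We claim that some reply has all errors at most $\eta=\varepsilon/(|J|+1)$.

Otherwise, separation gives weights $a_{ij},a_0\ge0$ of sum $1$ such that every reply has weighted error at least $\eta$. Let $T$ have constant function $a_0$ and the options $(t_i;(s_{ij},a_{ij}T_{ij})_j)$ for $i\in J$. Executing $m$, and using $w_T^E\le a_0$ on the outcomes outside $J$, gives
\[
\Theta\cdot w_T^F(\cdot,s)\le w_T^E(u,s)\le\sum_{i\in J}\sum_j a_{ij}m_iw^E_{T_{ij}}(u_i,s_{ij})+a_0\,m(I\setminus J).
\]
By~\eqref{eq:exc}, some weak move $\Theta\otimes\delta_s\Rightarrow\nu$ has $\nu\cdot g_T<\Theta\cdot w_T^F(\cdot,s)+\eta$. Assign its mass at each configuration to a minimising option, or to $\theta$ if the minimum is attained by terminating. This is a reply with weighted error below $\eta$, a contradiction.

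Choose such a reply for each request $\xi$, with $\nu_i^\xi=0$ for $i\notin J$. Requests are directed by enlarging the sets and decreasing $\varepsilon$, and all masses are at most $|\Theta|$. Along a subnet, $\nu^\xi\to\nu$ and $\nu_i^\xi\to\nu_i$ pointwise for every $i$. By Fatou's lemma, $\Theta_i=\nu_i/m_i$ satisfies $(u_i,\Theta_i)\in\RR$.

It remains to dispose of the residue $\theta=\nu-\sum_{i\in I}\nu_i\otimes\delta_{t_i}\ge0$. For a finite $J_0$ and any request with $J\supseteq J_0$, the constraints for $e_0$ and for the pairs $(t_i,T^1)$ give
\[
\Bigl(\nu^\xi-\sum_{i\in J_0}\nu_i^\xi\otimes\delta_{t_i}\Bigr)\cdot\term_F\le m(I\setminus J_0)+\varepsilon .
\]
Fatou's lemma gives $\theta\cdot\term_F\le m(I\setminus J_0)$ for every $J_0$, so $\theta$ vanishes wherever $\term_F>0$. By Lemma~\ref{lem:closed}, $\Theta\otimes\delta_s\Rightarrow\nu'\le\nu$. By the same lemma, $\delta_c\Rightarrow0$ whenever $\term_F(c)=0$. Let the mass of $\nu'$ at those configurations run forever. What remains is at most $\sum_im_i\,\Theta_i\otimes\delta_{t_i}$, which proves (S1).
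\end{proof}

For finite specifications, no approximation is needed in partial mode either.

\begin{proposition}\label{pro:finite}
In partial mode, if $F$ is finite and $E\lesssim_\kappa F$, then there is a partial simulation of weight $\kappa$.
\end{proposition}

\begin{proof}
By (F1) and (F4), the pairs $(\Delta,\nu')$ such that $\Delta\Rightarrow\nu\ge\nu'$ for some $\nu$ form a polyhedral cone. Polyhedra are closed under intersection and projection, so the measures meeting a given fragment form a polyhedron. In particular they form a closed set, and $\kappa\delta_{\iota_F}$ meets every fragment at $\iota_E$.

Let $\RR$ relate $u$ to the measures that meet every fragment at $u$. Then (S2) is immediate. For (S1), each challenge $(s,m,(A_i)_{i\in J})$ determines the set of families $(\Theta_i)_{i\in I}$, with $|\Theta_i|\le|\Theta|/m_i$, whose members indexed by $J$ witness it. These are non-empty closed subsets of a compact product. They have the finite intersection property, because fragments at a control are closed under union. A common point satisfies (S1), again because the cone is closed.
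\end{proof}

\subsection{Full abstraction}

The preceding results combine into our main theorem. Inequalities between values are required for all payoffs and all initial states.

\begin{theorem}\label{thm:main}
Let $E$ and $F$ be programs over a countable state space $\Omega$, and let $\kappa>0$. In total mode, assume that both are feasible and that $F$ is boundedly branching. The following are equivalent.
\begin{enumerate}
\item[(a)] $E\lesssim_\kappa F$.
\item[(b)] $E^\rho(\phi)\preccurlyeq\kappa F^\rho(\phi)$ for every $X$ and every rely $\rho$ on $\Omega\times X$.
\item[(c)] $\val_{E\|G}(\phi)\preccurlyeq\kappa\,\val_{F\|G}(\phi)$ for every $X$ and every program $G$ over $\Omega\times X$.
\item[(d)] The inequality in (c) holds whenever $X$ is finite and $G=r^n$ for a total action $r$ and some $n\ge1$.
\end{enumerate}
In partial mode, (d) may be stated with $G=r^*$ instead. For $\kappa=1$, the conditions are also equivalent to
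\begin{enumerate}
\item[(e)] $C[E]\sqsubseteq C[F]$ for every context $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{pro:sound} shows that (a) implies (b). Equation~\eqref{eq:par} with the empty rely gives (c), of which both versions of (d) are special cases. Either version gives~\eqref{eq:hyp} by Lemma~\ref{lem:probe}, and hence (a) by Propositions~\ref{pro:pcomp} and~\ref{pro:tcomp}. For $\kappa=1$, (b) implies (e) by Proposition~\ref{pro:cong}, and (e) implies (c).
\end{proof}

Thus $\lesssim$ is the largest relation contained in $\sqsubseteq$ that is preserved by all contexts. The extreme admissible weight is the best constant in (c). In Example~\ref{ex:first}, a parallel context can make an outcome more likely with $E_2$ than with $F$ by any factor below $2$, and by no factor above $2$.

Three examples show that the form of the theorem cannot be simplified.

\begin{example}[Approximation is needed in partial mode]
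Let $\Omega=\{a,\mathit{good},\mathit{bad}\}$. Let $r$ fix $\mathit{good}$ and $\mathit{bad}$, and let
\[
r(a)=\conv\{(1-t-t^2)\delta_a+t\delta_{\mathit{good}}+t^2\delta_{\mathit{bad}}\mid0\le t\le\tfrac12\}.
\]
Let $F=r^*$, and let $E$ be the action that sends $a$ to $\mathit{good}$ and fixes the other states. Repeating $r$ with parameter $t>0$ reaches $\mathit{good}$ with probability $1/(1+t)$. So $\{(\iota_E,\kappa\delta_{\iota_F}),(\mathit{fin},\delta_{\iota_F})\}$ is a partial simulation for every $\kappa>1$, and $E\lesssim F$. There is none of weight $1$, because every move from $a$ that can reach $\mathit{good}$ can also reach $\mathit{bad}$.
\end{example}

\begin{example}[Bounded branching is needed in total mode]
Let $\Omega=\{\mathit{good},\mathit{bad}\}$ and $E=\ttt{skip}$. Let $F$ choose $n\ge1$ and, in the same move, terminate after setting the state to $\mathit{bad}$ with probability $1/n$. Then $F^\rho(\phi)\le E^\rho(\phi)+1/n$ for all $n$, so (b) holds with $\kappa=1$. But $F$ cannot diverge, and each of its moves can reach $\mathit{bad}$. So (S1) at $\mathit{good}$ must be answered without moving, and (S2) then fails.
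\end{example}

\begin{example}[Private variables are needed]\label{ex:private}
Work in partial mode with one shared bit $y$. Put $N=(y{:=}1-y)\cdot[y{=}1]$ and
\[
E=(y{:=}0)\cdot[y{=}1],\qquad
F=(y{:=}0)\cdot\bigl((N\cdot(y{:=}0))*(N\cdot(y{:=}1)\cdot[y{=}1])\bigr).
\]
Challenge the two moves of $E$ and then its termination, each at $y=1$. The first challenge leaves $F$ at the head of its loop. From there, with $y=1$, it cannot terminate, and it blocks at $y=0$ if it moves. Hence $E\not\lesssim F$.

Nevertheless $C[E]\sqsubseteq C[F]$ for every context built from tests and total actions on $y$ alone. By transitivity it suffices to treat one hole. A scheduler of $C[F]$ copies a given scheduler of $C[E]$, except between the hole's assignment $y{:=}0$ and the next time that $y=1$. In that period, tests of the context are copied at $y=0$. Suppose the context is due to perform an action with distribution $\mu$. The scheduler samples $b$ from $\mu$ privately, and selects the loop body if $b=0$ and the exit branch if $b=1$. It executes $N$, then the context's action, then $y{:=}b$. The states agree again, and if $b=1$ both programs have only $[y{=}1]$ left. The outcomes are therefore equal.
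\end{example}

\section{Probabilistic rely-guarantee calculus}\label{sec:rg}

We first compare our orders with those of~\cite{MRS16}, where $\Omega$ is finite. A scheduler there depends only on the trace and the current state, and stops only at maximal traces. The set $\mathbf{Sched}_1(P)$ consists of those that terminate almost surely from every initial state, and $\sem{P}(s)$ is the closed convex hull of their outcomes from $s$. We write $E\sqsubseteq_1F$ if $\sem{E}(s)\subseteq\sem{F}(s)$ for all $s$.

A t-simulation is a map $f$ on traces with, among others, the following properties. It preserves the empty trace. Either $f(\alpha e)=f(\alpha)$ and $\lambda(e)\subseteq\ttt{skip}$, or $f(\alpha e)=f(\alpha)e'$ and $\lambda(e)\subseteq\lambda(e')$, with inclusions taken pointwise. The image of a maximal trace extends to a maximal trace by events whose labels contain $\ttt{skip}$.

Call a program \emph{completable} if from every configuration some scheduler terminates almost surely.

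\begin{proposition}\label{pro:source}
Let $E,F$ be feasible ipBES over a finite $\Omega$, with $\mathbf{Sched}_1(F)\ne\emptyset$.
\begin{enumerate}
\item[(i)] Every t-simulation from $E$ to $F$ yields a partial simulation of weight $1$.
\item[(ii)] If there is a partial simulation of weight $1$, then $E\sqsubseteq_1F$.
\item[(iii)] If $E$ and $F$ are completable, then $E\lesssim F$ in partial mode iff $E\|r^*\sqsubseteq_1F\|r^*$ for every finite $X$ and every total action $r$ on $\Omega\times X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $\RR=\{(\alpha,\delta_{f(\alpha)})\}$.

For the other parts, note that a trace determines the time. By (F2), a scheduler of a feasible ipBES $P$ that terminates almost surely from $s$ can be replaced by one that depends only on trace and state. On the pairs that it does not reach from $s$, let it follow a fixed member of $\mathbf{Sched}_1(P)$. The result lies in $\mathbf{Sched}_1(P)$. So, when that set is non-empty, our more general schedulers give the same $\sem{P}$. It is non-empty for completable $P$, by (F2) applied to a uniform initial state.

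For (ii), let a scheduler of $E$ terminate almost surely from $s$ with outcome $\mu$. Consider its finite runs $h$, which record the moves chosen. Let $h$ have probability $p_h$ and end in $(u_h,t_h)$. Starting from $\delta_{\iota_F}$ and following (S1), choose $\Theta_h$ related to $u_h$. A scheduler of $F$ keeps $h$ in memory and enters phase $h$ with the measure $p_h\Theta_h\otimes\delta_{t_h}$. It draws the next move of $E$ as the given scheduler does, and executes the weak move from (S1). The inequality in (S1) lets it distribute the result among the successor phases, and any surplus stops. If $u_h$ is final, it executes the weak move from (S2). Its outcome dominates $\mu$, hence equals $\mu$.

For (iii), let $P$ be completable. Any scheduler can be interrupted after many moves and then completed, so $\sup\{\mu\cdot\phi\mid\mu\in\sem{P}(s)\}=\val_P(\phi)(s)$ in partial mode. These suprema determine a closed convex set of distributions. Thus $\sqsubseteq_1$ and $\sqsubseteq$ agree on completable programs. As $P\|r^*$ is completable, Theorem~\ref{thm:main} applies.
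\end{proof}

Parts (i) and (ii) recover the main theorem of~\cite{MRS16} from a premise that is strictly weaker, by Example~\ref{ex:first}. Part (iii) shows that the rely conditions $r^*$ of that paper already separate everything that any context can.

In either mode, declare the quintuple $\{P\ R\}\,E\,\{G\ Q\}$ of programs valid if $P\cdot(R\|E)\sqsubseteq Q$ and $E\sqr G$. This is the definition of~\cite{MRS16} with the orders replaced.

\begin{proposition}
In both modes, the following rule is sound:
\[
\frac{\{P\ \ R\|G'\}\,E\,\{G\ Q\}\qquad E'\lesssim G'}{\{P\ R\}\,E\|E'\,\{G\|G'\ \ Q\}}.
\]
If $E'$ and $G'$ satisfy the hypotheses of Theorem~\ref{thm:main}, the second premise is the weakest possible: it holds whenever the first premise implies the conclusion for all $P,R,E,G,Q$ over extensions of the state space.
\end{proposition}

\begin{proof}
Propositions~\ref{pro:sound} and~\ref{pro:cong} give $P\cdot(R\|E\|E')\sqr P\cdot(R\|G'\|E)$ and $E\|E'\sqr G\|G'$, which proves soundness. For the converse, take $P=R=\ttt{skip}$, $E=G=r^n$ and $Q=G'\|r^n$. The added $\ttt{skip}$ moves change no value, so the first premise holds. The conclusion gives $E'\|r^n\sqsubseteq G'\|r^n$, which is condition (d).
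\end{proof}

If $R\|R\sqr R$, $R''\sqr R$ and $G'\sqr R$, then $R''\|G'\sqr R$. Applying the rule with rely $R''$ then gives the form of the concurrency rule in~\cite{MRS16}. In total mode, our rule bounds from below the probability of terminating in a given set of states.

\section{Application: no complete axiomatisation}\label{sec:app}

The calculus of~\cite{MRS16} is algebraic, so one may hope for a complete set of laws for $\lesssim$. We show that no effective one exists. We use the following result~\cite{Paz71}: it is undecidable whether a given rational probabilistic automaton accepts every word with probability at least a given rational $\tau\in(0,1)$. Fijalkow, Kiefer and Shirmohammadi~\cite{FKS} reduced the same problem to trace refinement of labelled Markov decision processes. Our reduction uses mumbling to hide the state of the automaton.

\begin{proposition}
In partial mode, the relation $E\lesssim F$ is not recursively enumerable. This holds already for completable programs over finite state spaces that are built from tests and rational probabilistic assignments by $+$, $\cdot$ and $*$. Hence it is undecidable and has no sound and complete recursively enumerable proof system.
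\end{proposition}

\begin{proof}
Let the automaton have states $N$, alphabet $\Sigma$, initial distribution $\pi$ and matrices $M_a$. Let $\pi_w$ be its distribution after the word $w$, and $\Pr(w)$ the accepting mass of $\pi_w$. Take one variable $y$ ranging over the disjoint union $N\cup\Sigma\cup\{\mathit{ack},\mathit{yes},\mathit{no}\}$.

Let $r$ send every letter to $\mathit{ack}$ and fix all other states. Let $\mathit{coin}$ assign $\mathit{yes}$ with probability $\tau$ and $\mathit{no}$ otherwise. Writing $y{:\sim}\mu$ for sampling, define
\begin{align*}
E&=(y{:=}\mathit{ack})\cdot(r*\mathit{coin}),\\
F&=(y{:\sim}\pi)\cdot\Bigl(\Bigl(\sum_{n\in N}[y{=}n]\cdot(y{:=}\mathit{ack})\cdot B_n\Bigr)*[y\notin N]\Bigr),\\
B_n&=\sum_{a\in\Sigma}[y{=}a]\cdot(y{:\sim}M_a(n))\ +\ (y{:=}\mathit{no})\ +\ (y{:=}\mathit{yes}),
\end{align*}
where the last summand is present only if $n$ is accepting. Both programs are completable. Identify $n$ with the control of $F$ at the start of $B_n$. We show that $E\lesssim F$ iff $\Pr(w)\ge\tau$ for all $w$.

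Suppose that the latter holds. Relate the initial controls to each other, the final controls to each other, and the loop head of $E$ to every $\pi_w$. The first move of $E$ is answered by running $F$ up to $\pi$. The move $r$ at a letter $a$ is answered by one pass through the loop, which takes $\pi_w$ to $\pi_{wa}$ and ends with $y=\mathit{ack}$. At other states it is answered without moving. To answer $\mathit{coin}$, send accepting mass $\tau$ to $y{:=}\mathit{yes}$ and the rest to $y{:=}\mathit{no}$, and leave the loop. This is a partial simulation of weight $1$.

Conversely, let $E\lesssim F$, and fix $w$ and $\kappa'>1$. Consider the fragment that challenges, in succession, the first move of $E$ at $\mathit{no}$, the move $r$ at each letter of $w$, the outcome $\mathit{yes}$ of $\mathit{coin}$ at $\mathit{ack}$, and termination at $\mathit{yes}$. In an answer to the first move or to a letter, a run of $F$ visits at most one configuration with $y=\mathit{ack}$, namely on its next arrival at some $B_n$. By induction, the measure that faces $\mathit{coin}$ is at most $\kappa'\pi_w$. From $B_n$ with $y=\mathit{ack}$, the state $\mathit{yes}$ is reachable only if $n$ is accepting. The last two challenges require mass $\tau$ there, so $\tau\le\kappa'\Pr(w)$. Let $\kappa'\to1$.

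The automata that accept some word with probability below $\tau$ form a recursively enumerable set. That set is undecidable, so its complement is not recursively enumerable. We have reduced this complement to $\lesssim$.
\end{proof}

By Proposition~\ref{pro:source}(iii), the same conclusion holds for contextual refinement based on the original order $\sqsubseteq_1$.

\section{Conclusion}

For probabilistic shared variable programs, a weak simulation between controls and measures characterises contextual refinement, and its weight gives the best multiplicative bound under parallel composition. The characterisation needs neither termination nor a finite state space. It supplies the weakest sound premise for replacing a thread by a guarantee. It also shows that, for partial correctness, every effective refinement calculus is incomplete.

Some cases remain open. In total mode, we do not characterise refinement of specifications with unbounded nondeterminism, and our schedulers need not be fair. We also do not characterise the coarser order, exhibited in Example~\ref{ex:private}, that arises when contexts have no private variables. Finally, all our distributions are discrete.

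\begin{thebibliography}{99}\small

\bibitem{AGS14} A.~Armstrong, V.~B.~F. Gomes, G.~Struth. Algebraic principles for rely-guarantee style concurrency verification tools. FM 2014.

\bibitem{AE19} H.~Attiya, C.~Enea. Putting strong linearizability in context: preserving hyperproperties in programs that use concurrent objects. DISC 2019. arXiv:1905.12063.

\bibitem{Bek84} H.~Beki\'c. Definable operations in general algebras, and the theory of automata and flowcharts. In \emph{Programming Languages and Their Definition}, LNCS 177, 1984.

\bibitem{Bla67} D.~Blackwell. Positive dynamic programming. Proc. Fifth Berkeley Symposium, vol.~1, 1967, 415--418.

\bibitem{Bro96} S.~Brookes. Full abstraction for a shared-variable parallel language. \emph{Inform. and Comput.} 127 (1996) 145--163.

\bibitem{DGHM08} Y.~Deng, R.~van Glabbeek, M.~Hennessy, C.~Morgan. Characterising testing preorders for finite probabilistic processes. \emph{Log. Methods Comput. Sci.} 4(4:4), 2008.

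\bibitem{DGHM09} Y.~Deng, R.~van Glabbeek, M.~Hennessy, C.~Morgan. Testing finitary probabilistic processes. CONCUR 2009.

\bibitem{DS66} C.~Derman, R.~E. Strauch. A note on memoryless rules for controlling sequential control processes. \emph{Ann. Math. Statist.} 37 (1966) 276--278.

\bibitem{DSW22} B.~Dongol, G.~Schellhorn, H.~Wehrheim. Weak progressive forward simulation is necessary and sufficient for strong observational refinement. CONCUR 2022.

\bibitem{FKS} N.~Fijalkow, S.~Kiefer, M.~Shirmohammadi. Trace refinement in labelled Markov decision processes. arXiv:1510.09102.

\bibitem{GHW11} W.~Golab, L.~Higham, P.~Woelfel. Linearizable implementations do not suffice for randomized distributed computation. STOC 2011. arXiv:1103.4690.

\bibitem{Jon81} C.~B. Jones. \emph{Development Methods for Computer Programs including a Notion of Interference}. DPhil thesis, Oxford, 1981.

\bibitem{JY02} B.~Jonsson, W.~Yi. Testing preorders for probabilistic processes can be characterized by simulations. \emph{Theoret. Comput. Sci.} 282 (2002) 33--51.

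\bibitem{LATB26} K.~H. Li, A.~Aguirre, J.~Tassarotti, L.~Birkedal. Contextual refinement of higher-order concurrent probabilistic programs. \emph{Proc. ACM Program. Lang.} 10 (PLDI), Article 187, 2026. arXiv:2511.10135.

\bibitem{LSV07} N.~Lynch, R.~Segala, F.~Vaandrager. Observing branching structure through probabilistic contexts. \emph{SIAM J. Comput.} 37 (2007) 977--1013.

\bibitem{MM05} A.~McIver, C.~Morgan. \emph{Abstraction, Refinement and Proof for Probabilistic Systems}. Springer, 2005.

\bibitem{MRS13} A.~McIver, T.~Rabehaja, G.~Struth. Probabilistic concurrent Kleene algebra. QAPL 2013, EPTCS 117, 97--115.

\bibitem{MRS16} A.~McIver, T.~Rabehaja, G.~Struth. Probabilistic rely-guarantee calculus. \emph{Theoret. Comput. Sci.} 655 (2016) 120--134. arXiv:1409.0582.

\bibitem{Nev25} R.~Neves. An adequacy theorem between mixed powerdomains and probabilistic concurrency. arXiv:2409.15920.

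\bibitem{OG76} S.~Owicki, D.~Gries. An axiomatic proof technique for parallel programs I. \emph{Acta Inform.} 6 (1976) 319--340.

\bibitem{Paz71} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.

\bibitem{Seg95} R.~Segala. A compositional trace-based semantics for probabilistic automata. CONCUR 1995.

\bibitem{Str66} R.~E. Strauch. Negative dynamic programming. \emph{Ann. Math. Statist.} 37 (1966) 871--890.

\bibitem{TH19} J.~Tassarotti, R.~Harper. A separation logic for concurrent randomized programs. POPL 2019. arXiv:1802.02951.

\bibitem{ZGS25} N.~Zilberstein, D.~Gorla, A.~Silva. Denotational semantics for probabilistic and concurrent programs. CONCUR 2025. arXiv:2503.02768.

\bibitem{ZST} N.~Zilberstein, A.~Silva, J.~Tassarotti. Probabilistic concurrent reasoning in outcome logic: independence, conditioning, and invariants. arXiv:2411.11662.

\end{thebibliography}
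\end{document}
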